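# Relativistic multipole expansion of the gravitational field in a general class of fourth-order theories of gravity and the applications in gravitational radiation and gyroscopic precession

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multipole expansion of the linearized metric outside a spatially compact source in $F(R,R_{\mu\nu}R^{\mu\nu},R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma})$ gravity, given by Wu and Liang up to $1/c^3$ order in the near zone, is derived exactly in $1/c$. The expansion includes retardation and converges everywhere outside a sphere enclosing the source. Its moments are closed-form integrals of the energy-momentum tensor. There are two sets of moments from General Relativity and six additional sets. We prove that all eight are fixed by the exterior curvature and can be prescribed independently. Two of the six additional sets in the $1/c^3$ expansion are shown to vanish identically, so the full count is reached only beyond that order. The expansion is extended to polynomial higher-derivative theories of any order. As applications, the losses of energy, linear momentum and angular momentum are obtained at every multipole order, and gyroscopic precession is obtained at arbitrary velocity. The radiated power is nonnegative for all sources of a given frequency if and only if that frequency does not exceed the threshold of the massive spin-2 mode.

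## 1 Introduction

Fourth-order theories of gravity are among the simplest metric extensions of General Relativity (GR). A broad class of them has the Lagrangian $F(X,Y,Z)$, where $X=R$, $Y=R_{\mu\nu}R^{\mu\nu}$ and $Z=R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}$. Around flat spacetime these theories propagate the graviton, a massive scalar and a massive spin-2 ghost [1,2]. To compare them with observation, one needs the field of an extended, time-dependent body in terms of its multipole moments.

In linearized GR this problem is solved by the symmetric and trace-free (STF) formalism. Thorne [3] and Blanchet and Damour [4,5] gave the canonical exterior field and the necessary tools. Damour and Iyer [6] found the source moments exactly in $1/c$.

The corresponding results beyond GR are less complete. Wu and Huang treated $f(R)$ gravity [7], which has no massive spin-2 mode. Stationary sources in $F(X,Y,Z)$ gravity and stationary massive tensor fields were analyzed in refs. [8,9]. The closest work is that of Wu and Liang [10], who obtained the time-dependent exterior metric up to $1/c^3$ order. They pointed out that it applies only in the near zone, and they left the retarded expansion open.

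Radiation of massive spin-2 modes by weak-field sources has been computed in the quadrupole approximation [11–14]. Recent work also treats post-Newtonian dynamics [15,16] and, numerically, dipole and quadrupole emission on a black hole background [17]. To our knowledge, the counterpart of the Damour–Iyer solution has not been given.

### 1.1 How to remove the slow-motion approximation from the external metric?

There are two obstacles. The first is that a massive Green's function has support inside the light cone. In the scalar expansion of ref. [7], the time kernel therefore depends on both the source point and the field point. We separate the two with a Bessel-function generalization of the Blanchet–Damour weight [5].

The second is that the gauge transformation leading to Thorne's canonical form does not preserve the divergence condition of a massive field. We perform it anyway, following the method of ref. [6], and keep the terms proportional to the squared mass. These terms contain three integrals that are pure gauge in GR. One calculation then covers both tensor fields.

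### 1.2 How to study radiation and gyroscopic precession at all multipole orders?

The losses of energy and momenta are computed from the action of the retarded field on its source. They are diagonal in helicity, and the eight helicity amplitudes can be read from the canonical form. For scalar and vector fields, massive multipole radiation was discussed earlier in ref. [18].

For the gyroscope we keep the frames used in ref. [10] and treat the boost between them exactly.

### 1.3 The purpose of this paper

The main result is the metric (4.11)–(4.13), with the moments (4.2), (4.5), (4.6) and (4.10). It places no restriction on the internal velocities, stresses or frequencies of the source, or on its size relative to the Compton wavelengths. As in refs. [6,10], the field is linear in $G$. Terms of order $G^2$ are not included.

Section 2 sets out the STF formulas, and section 3 gives the retarded solution. Section 4 derives the metric and the properties of its moments. Sections 5 and 6 contain the applications, and section 7 is a summary. Technical derivations are placed in the appendices.

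## 2 Notation and formulas in the STF formalism

The signature is $(-,+,+,+)$, $x^0=ct$, and a dot denotes $\partial_0=c^{-1}\partial_t$. We write $L=i_1\cdots i_l$, $x_L=x_{i_1}\cdots x_{i_l}$ and $\partial_L=\partial_{i_1}\cdots\partial_{i_l}$. A hat, or angle brackets around indices, denotes the STF part.

Sources are smooth and supported in $r\le r_0$. They are either stationary before some time or periodic. In the first case fields are retarded, and in the second they are outgoing.

For $m\ge0$, the spherical wave generated by $f(x^0)$ is

$$
\{f\}:=\frac{f(x^0-r)}{r}-m\int_r^\infty\frac{\mathrm J_1\big(m\sqrt{u^2-r^2}\big)}{\sqrt{u^2-r^2}}\,f(x^0-u)\,du .\tag{2.1}
$$

For $r>0$ it satisfies

$$
\{e^{px^0}\}=e^{px^0}\frac{e^{-r\sqrt{m^2+p^2}}}{r},\qquad \Delta\{f\}=\{\lambda^2f\},\qquad \lambda^2:=m^2+\partial_0^2 .\tag{2.2}
$$

With $\mathrm I_l$ the modified Bessel function, define

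$$
\begin{aligned}
w_l(z,y)&:=\frac{(2l+1)!!}{2y^l}(1-z^2)^{l/2}\,\mathrm I_l\big(y\sqrt{1-z^2}\big),\\
\langle\!\langle\rho\rangle\!\rangle_l(x^0)&:=\int d^3x\int_{-1}^1dz\;w_l(z,mr)\,\rho(x^0+zr,\boldsymbol x).
\end{aligned}\tag{2.3}
$$

At $m=0$, $w_l$ is the weight of ref. [5]. Appendix A proves that the solution of $(\Box-m^2)\phi=-4\pi\rho$ is, for $r>r_0$,

$$
\phi=\sum_{l\ge0}\frac{(-1)^l}{l!}\,\partial_L\{\rho_L\},\qquad \rho_L=\langle\!\langle\hat x_L\rho\rangle\!\rangle_l ,\tag{2.4}
$$

with unique coefficients. It also proves that this series and the tensor series below converge with all derivatives, uniformly on compact subsets of $r>r_0$.

For a set of STF tensors $f_L(x^0)$, we abbreviate

$$
\begin{aligned}
[f]&:=\sum_{l\ge0}\frac{(-1)^l}{l!}\partial_L\{f_L\},\\
[f]_i&:=\sum_{l\ge1}\frac{(-1)^l}{l!}\partial_{L-1}\{f_{iL-1}\},\\
[f]_{ij}&:=\sum_{l\ge2}\frac{(-1)^l}{l!}\partial_{L-2}\{f_{ijL-2}\}.
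\end{aligned}\tag{2.5}
$$

We also put $[f]^\times_i:=\epsilon_{iab}\partial_a[f]_b$ and $[f]^\times_{ij}:=\epsilon_{ab(i}\partial_a[f]_{j)b}$, where only $i,j$ are symmetrized. At each $l$ for which the left side is defined,

$$
\partial_i[f]_i=[f],\qquad \partial_j[f]_{ij}=[f]_i,\qquad \partial_i[f]_i^\times=0,\qquad \partial_j[f]^\times_{ij}=\tfrac12[f]_i^\times .\tag{2.6}
$$

## 3 The weak-field approximation of $F(X,Y,Z)$ gravity

Let $F=X+F_2Y+F_3Z+\frac12F_{11}X^2+\cdots$. As in ref. [10], we assume

$$
m_1^2=\frac1{3F_{11}+2F_2+2F_3}>0,\qquad m_2^2=-\frac1{F_2+4F_3}>0 .\tag{3.1}
$$

Write $g_{\mu\nu}=\eta_{\mu\nu}+\gamma_{\mu\nu}$, raise indices with $\eta^{\mu\nu}$, and put $\kappa=8\pi G/c^4$ and $D^{\mu\nu}=\eta^{\mu\nu}\Box-\partial^\mu\partial^\nu$. The linearized equations of refs. [8,10] can be arranged as

$$
H^{\mu\nu}(\gamma):=\mathsf a(\Box)\,G^{\mu\nu(1)}+\frac{\mathsf a(\Box)-\mathsf b(\Box)}{3\Box}D^{\mu\nu}X^{(1)}=\kappa T^{\mu\nu}.\tag{3.2}
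$$

Here $G^{\mu\nu(1)}$ is the linearized Einstein tensor, $\mathsf a(z)=1-z/m_2^2$ and $\mathsf b(z)=1-z/m_1^2$. The Bianchi identity requires $\partial_\mu T^{\mu\nu}=0$.

The scalar $X^{(1)}$ and the tensor

$$
P^{\mu\nu}:=R^{\mu\nu(1)}-\frac16\eta^{\mu\nu}X^{(1)}-\frac1{3m_1^2}\partial^\mu\partial^\nu X^{(1)}
$$

are gauge invariant. They obey [8,10]

$$
\begin{aligned}
(\Box-m_1^2)X^{(1)}&=m_1^2\kappa T,\\
(\Box-m_2^2)P^{\mu\nu}&=-m_2^2\kappa\Big(T^{\mu\nu}-\frac13\eta^{\mu\nu}T+\frac{\partial^\mu\partial^\nu T}{3m_2^2}\Big).
\end{aligned}\tag{3.3}
$$

Set $\tau^{\mu\nu}=T^{\mu\nu}/c^2$. Let $\phi_{(0)}^{\mu\nu}$, $\phi_{(1)}^{\mu\nu}$ and $\phi_{(2)}^{\mu\nu}$ solve

$$
(\Box-m^2)\phi^{\mu\nu}=-4\pi\tau^{\mu\nu}\tag{3.4}
$$

for $m=0$, $m_1$ and $m_2$, respectively. All three are divergence-free. Denoting traces by $\phi$, the solution of eq. (3.2) has the familiar form [1,2]

$$
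\gamma^{\mu\nu}=\frac{4G}{c^2}\Big(\phi_{(0)}^{\mu\nu}-\tfrac12\eta^{\mu\nu}\phi_{(0)}-\phi_{(2)}^{\mu\nu}+\tfrac13\eta^{\mu\nu}\phi_{(2)}+\tfrac16\eta^{\mu\nu}\phi_{(1)}\Big).\tag{3.5}
$$

We verify it in a way that will be reused. For a divergence-free $\Phi^{\mu\nu}$ and a scalar $f$, the Einstein tensors of $\Phi^{\mu\nu}-\frac12\eta^{\mu\nu}\Phi$ and $\eta^{\mu\nu}f$ are $-\frac12\Box\Phi^{\mu\nu}$ and $D^{\mu\nu}f$. Taking $f=(\Phi-\Psi)/6$ gives

$$
H^{\mu\nu}\big(\Phi^{\alpha\beta}-\tfrac13\eta^{\alpha\beta}\Phi-\tfrac16\eta^{\alpha\beta}\Psi\big)=-\tfrac12\Box\,\mathsf a(\Box)\Phi^{\mu\nu}+\tfrac16D^{\mu\nu}\big(\mathsf a(\Box)\Phi-\mathsf b(\Box)\Psi\big).\tag{3.6}
$$

This equals $2\pi\tau^{\mu\nu}$ when $\mathsf a(\Box)\Phi^{\mu\nu}=\phi^{\mu\nu}_{(0)}$ and $\mathsf b(\Box)\Psi=\phi_{(0)}$. The choices $\Phi^{\mu\nu}=\phi^{\mu\nu}_{(0)}-\phi^{\mu\nu}_{(2)}$ and $\Psi=\phi_{(0)}-\phi_{(1)}$ meet both conditions and yield eq. (3.5).

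## 4 Metric for the external gravitational field of a spatially compact source to all orders in $1/c$

### 4.1 Multipole expansion of $\phi^{\mu\nu}$ for an arbitrary mass

Apply eq. (2.4) to each component of eq. (3.4) and reduce the coefficients under rotations. Appendix B gives the unique representation

$$
\begin{aligned}
\phi^{00}&=[\mathcal A],\\
\phi^{0i}&=\partial_i[\mathcal B]+[\mathcal C]_i+[\mathcal D]^\times_i,\\
\phi^{ij}&=\partial_{ij}[\mathcal E]+\delta_{ij}[\mathcal F]+\partial_{(i}[\mathcal G]_{j)}+\partial_{(i}[\mathcal H]^\times_{j)}+[\mathcal I]_{ij}+[\mathcal J]^\times_{ij}.
\end{aligned}\tag{4.1}
$$

The sets $\mathcal C,\mathcal D,\mathcal G,\mathcal H$ start at $l=1$, and $\mathcal I,\mathcal J$ start at $l=2$. They are defined to be zero below these orders. Writing $\phi^{aa}=[\mathcal N]$, we need only the following explicit coefficients:

$$
\begin{aligned}
\mathcal A_L&=\langle\!\langle\hat x_L\tau^{00}\rangle\!\rangle_l,\qquad \mathcal N_L=\langle\!\langle\hat x_L\tau^{aa}\rangle\!\rangle_l,\\
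\mathcal B_L&=-\frac{2l+1}{(l+1)(2l+3)}\langle\!\langle\hat x_{aL}\tau^{0a}\rangle\!\rangle_{l+1},\\
\mathcal E_L&=\frac{2l+1}{(l+1)(l+2)(2l+5)}\langle\!\langle\hat x_{abL}\tau^{ab}\rangle\!\rangle_{l+2},\\
\mathcal D_L&=-\frac l{l+1}\langle\!\langle\epsilon_{ab\langle i_l}\hat x_{L-1\rangle a}\tau^{0b}\rangle\!\rangle_l,\\
\mathcal H_L&=\frac{2l(2l+1)}{(l+1)(l+2)(2l+3)}\langle\!\langle\epsilon_{ab\langle i_l}\hat x_{L-1\rangle ac}\tau^{bc}\rangle\!\rangle_{l+1}.
\end{aligned}\tag{4.2}
$$

From now on the index $L$ is often suppressed. The spatial trace of eq. (4.1) gives $\mathcal N=\lambda^2\mathcal E+3\mathcal F+\mathcal G$. By eq. (2.6), the condition $\partial_\mu\phi^{\mu\nu}=0$ reads

$$
\begin{aligned}
\dot{\mathcal A}+\lambda^2\mathcal B+\mathcal C&=0,&\qquad \dot{\mathcal B}+\lambda^2\mathcal E+\mathcal F+\tfrac12\mathcal G&=0,\\
\dot{\mathcal C}+\tfrac12\lambda^2\mathcal G+\mathcal I&=0,& \dot{\mathcal D}+\tfrac12\lambda^2\mathcal H+\tfrac12\mathcal J&=0 .
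\end{aligned}\tag{4.3}
$$

The trace and the second of these relations give

$$
\mathcal F=\mathcal N+2\dot{\mathcal B}+\lambda^2\mathcal E,\qquad -\tfrac12\mathcal G=\mathcal N+3\dot{\mathcal B}+2\lambda^2\mathcal E .\tag{4.4}
$$

Define the source multipole moments

$$
\begin{aligned}
M&:=\mathcal A+\mathcal N+4\dot{\mathcal B}+2\ddot{\mathcal E}+m^2\mathcal E,&\qquad S&:=\mathcal D+\tfrac12\dot{\mathcal H},\\
K&:=\mathcal N+2\dot{\mathcal B}+\ddot{\mathcal E}+2m^2\mathcal E,& W&:=\mathcal B+\dot{\mathcal E},
\end{aligned}\tag{4.5}
$$

and put $V:=-\mathcal C-\frac12\dot{\mathcal G}$. Equation (4.4) shows that $M=\mathcal A+\mathcal F+2\dot{\mathcal B}+\ddot{\mathcal E}$ and $-\frac12\mathcal G=K+\dot W$. The other three relations in eq. (4.3) then become

$$
V=\dot M+m^2W,\qquad \mathcal I=\ddot M+m^2(2\dot W+K),\qquad \mathcal J=-2\dot S-m^2\mathcal H .\tag{4.6}
$$

At low orders these are identities among the source integrals, because $V=0$ for $l=0$ and $\mathcal I=\mathcal J=0$ for $l\le1$.

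Now take

$$
\xi^0=[\mathcal B+\tfrac12\dot{\mathcal E}],\qquad \xi^i=\tfrac12\big(\partial_i[\mathcal E]+[\mathcal G]_i+[\mathcal H]_i^\times\big).
$$

Comparing components with eq. (4.1), and using $\partial^0=-\partial_0$, we find

$$
\phi^{\mu\nu}=\theta^{\mu\nu}+\eta^{\mu\nu}[\mathcal F]+\partial^\mu\xi^\nu+\partial^\nu\xi^\mu,\tag{4.7}
$$

where

$$
\theta^{00}=[M],\qquad \theta^{0i}=-[V]_i+[S]_i^\times,\qquad \theta^{ij}=[\mathcal I]_{ij}+[\mathcal J]^\times_{ij}.\tag{4.8}
$$

The trace is $\phi=[\mathcal N-\mathcal A]$. The two combinations needed in eq. (3.5) follow from eqs. (4.4) and (4.5):

$$
\mathcal F-\tfrac13(\mathcal N-\mathcal A)=\tfrac13(M+K),\qquad \big(\mathcal F-\tfrac12(\mathcal N-\mathcal A)\big)_{m=0}=\tfrac12M .\tag{4.9}
$$

### 4.2 Multipole expansion of the metric

Labels $(0)$ and $(2)$ mean that both a moment and the bracket containing it are evaluated with $m=0$ and $m=m_2$, respectively. The scalar part uses $m=m_1$:

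$$
\phi_{(1)}=-[Q],\qquad Q_L=\langle\!\langle\hat x_L(\tau^{00}-\tau^{aa})\rangle\!\rangle_l .\tag{4.10}
$$

Insert eqs. (4.7)–(4.10) in eq. (3.5), and remove the terms containing $\xi^\mu$ by a coordinate transformation. With

$$
g_{00}=-1+\frac{2U}{c^2},\qquad g_{0i}=-\frac{4U_i}{c^3},\qquad g_{ij}=\delta_{ij}+\frac{2U_{ij}}{c^2},
$$

the linearized metric throughout $r>r_0$ is

$$
U=G\Big([M^{(0)}]+\tfrac13[Q]-\tfrac43[M^{(2)}]+\tfrac23[K^{(2)}]\Big),\tag{4.11}
$$

$$
U_i=Gc\Big(-[\dot M^{(0)}]_i+[S^{(0)}]^\times_i+[V^{(2)}]_i-[S^{(2)}]_i^\times\Big),\tag{4.12}
$$

$$
\begin{aligned}
U_{ij}={}&G\delta_{ij}\Big([M^{(0)}]-\tfrac13[Q]-\tfrac23[M^{(2)}+K^{(2)}]\Big)\\
&+2G\Big([\ddot M^{(0)}]_{ij}-2[\dot S^{(0)}]^\times_{ij}-[\mathcal I^{(2)}]_{ij}-[\mathcal J^{(2)}]^\times_{ij}\Big).
\end{aligned}\tag{4.13}
$$

No expansion in $1/c$ has been made, and every spatial integral extends only over the source.

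The moments $M_L^{(0)}$ and $-c(l+1)S^{(0)}_L/l$ are the mass and spin moments of Damour and Iyer [6]. The massless terms are thus the canonical metric of GR. Adding the $Q$ terms gives $f(R)$ gravity. At $m=0$, the integrals $W,K,\mathcal H$ are combinations of the gauge moments of GR [19] and drop out. For $m=m_2$ they contribute to the curvature.

### 4.3 Uniqueness and independence of the multipole moments

By eq. (4.6),

$$
m_2^2K^{(2)}=\ddot M^{(2)}-2\dot V^{(2)}+\mathcal I^{(2)}.\tag{4.14}
$$

The metric is therefore determined by eight sets:

$$
M^{(0)},\,Q,\,M^{(2)}\ \ (l\ge0);\qquad S^{(0)},\,S^{(2)},\,V^{(2)}\ \ (l\ge1);\qquad \mathcal I^{(2)},\,\mathcal J^{(2)}\ \ (l\ge2).\tag{4.15}
$$

For our class of sources, eq. (4.6) makes the massless moments with $l\le1$ constant. We now show that the list has no redundancy and obeys no further relation.

**Vacuum equations.** Consider eqs. (4.11)–(4.14) with arbitrary moments subject to this constancy. The massless part solves the linearized Einstein equations, since $\theta_{(0)}^{\mu\nu}$ is divergence-free and obeys the wave equation.

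For the massive tensor part, put $\Pi^{\mu\nu}=\eta^{\mu\nu}-\partial^\mu\partial^\nu/m_2^2$ and

$$
\psi^{\mu\nu}:=\big(\Pi^\mu{}_\alpha\Pi^\nu{}_\beta-\tfrac13\Pi^{\mu\nu}\Pi_{\alpha\beta}\big)\theta_{(2)}^{\alpha\beta}.
$$

This field is transverse and traceless, and $(\Box-m_2^2)\psi^{\mu\nu}=0$. Equations (2.6) and (4.14) give $\Pi_{\alpha\beta}\theta_{(2)}^{\alpha\beta}=-[M^{(2)}+K^{(2)}]$. Hence

$$
\psi^{\mu\nu}=\theta_{(2)}^{\mu\nu}+\tfrac13\eta^{\mu\nu}[M^{(2)}+K^{(2)}]+\partial^{(\mu}\zeta^{\nu)},\tag{4.16}
$$

where $\zeta^\mu$ is again a multipole series. The massive tensor part of $\gamma^{\mu\nu}$ is thus $-4G\psi^{\mu\nu}/c^2$ up to gauge. By eq. (3.6), it and the scalar part both solve the vacuum equations. The curvature satisfies

$$
X^{(1)}=\frac{2Gm_1^2}{c^2}[Q],\qquad P^{\mu\nu}=\frac{2Gm_2^2}{c^2}\psi^{\mu\nu}.\tag{4.17}
$$

**The exterior curvature determines all eight sets.** By linearity it suffices to consider vanishing curvature. Equation (4.17) then gives $Q=0$ and $\psi^{\mu\nu}=0$. For any tensor of the form (4.1), consider the five combinations

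$$
\mathcal A+\mathcal F+2\dot{\mathcal B}+\ddot{\mathcal E},\qquad -\mathcal C-\tfrac12\dot{\mathcal G},\qquad \mathcal D+\tfrac12\dot{\mathcal H},\qquad \mathcal I,\qquad \mathcal J .
$$

Direct substitution shows that they vanish on $\eta^{\mu\nu}[f]$ and on $\partial^{(\mu}\zeta^{\nu)}$. On $\theta^{\mu\nu}$ they equal $M,V,S,\mathcal I,\mathcal J$. Equation (4.16) therefore forces all five massive tensor sets to vanish.

The massless part can be examined one $l$ at a time. The $1/r$ term of $R^{(1)}_{0i0j}$ shows that the $(l+2)$-th derivatives of $M^{(0)}_L$ and $S^{(0)}_L$ vanish for $l\ge2$ [3]. These moments are consequently constant. The electric and magnetic parts of the curvature are then proportional to $\partial_{ij}[M^{(0)}]$ and $\partial_{ij}[S^{(0)}]$, so the constants vanish too.

**Every finite choice of moments is produced by a source of any prescribed radius.** Choose finitely many nonzero smooth moments in (4.15), either past-stationary or of a single frequency, with the massless $l\le1$ moments constant. Let $\gamma$ be the resulting vacuum solution in $r>0$. Take a smooth $\chi(r)$ that equals $0$ for $r<r_0/3$ and $1$ for $r>2r_0/3$, and set

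$$
T^{\mu\nu}:=\kappa^{-1}H^{\mu\nu}(\chi\gamma).\tag{4.18}
$$

This tensor is smooth, conserved and supported in $r\le2r_0/3$. Let $\gamma'$ be its field (3.5).

The quantities $X^{(1)}$ and $P^{\mu\nu}$ of $\chi\gamma$ and of $\gamma'$ solve eq. (3.3) with the same source and boundary conditions. They therefore agree, and so do the massive moments. It follows that $\gamma'-\chi\gamma$ has vanishing linearized Ricci tensor everywhere.

Its Riemann tensor then solves the homogeneous wave equation on all of spacetime. That tensor is either stationary and decaying in the past, or monochromatic and outgoing. In both cases it vanishes. By the uniqueness just proved, the source (4.18) has exactly the chosen moments.

### 4.4 Reduction to $1/c^3$ order

For slow motion at fixed masses, $\tau^{00}=O(1)$, $\tau^{0i}=O(c^{-1})$ and $\tau^{ij}=O(c^{-2})$, while each dot supplies a factor $1/c$. Thus $K,\mathcal I,\mathcal J=O(c^{-2})$, and these moments first enter the metric at $1/c^4$ order. Up to $1/c^3$ order only four additional sets remain, namely $Q$, $M^{(2)}$, $S^{(2)}$ and $V^{(2)}$.

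Reference [10] counts six additional sets at that order. The two further sets, defined for $l\ge2$ in its section 4.3, are

$$
\begin{aligned}
\hat G^{(P)}_L&=2\int\delta_l\,\hat x_L\,s^{aa}d^3x+\frac{4(2l+1)m_2^2}{(l+1)(l+2)(2l+5)}\int\delta_{l+2}\,\hat x_{abL}\,s^{ab}d^3x,\\
\hat H^{(P)}_L&=\frac{2l(2l+1)}{(l+2)(2l+3)}\int\delta_{l+1}\,\epsilon_{ab\langle i_l}\hat x_{L-1\rangle bc}\,s^{ac}d^3x .
\end{aligned}
$$

Here $\delta_l=\delta_l(m_2r)$ is the function (A.1). At this order $s^{ij}=\frac13(\delta_{ij}-m_2^{-2}\partial_{ij})\tau^{00}$.

Both sets vanish identically. To see this, use

$$
\delta_l\,\hat x_L=\frac{(2l+1)!!}{m_2^{2l}}\,\hat\partial_L\frac{\sinh m_2r}{m_2r},\qquad \partial_a\hat\partial_{aL}=\frac{l+1}{2l+1}\Delta\hat\partial_L .
$$

These identities imply

$$
\Delta(\delta_l\hat x_L)=m_2^2\delta_l\hat x_L,\qquad \partial_{ab}(\delta_{l+2}\hat x_{abL})=\frac{(l+1)(l+2)(2l+5)}{2l+1}\,\delta_l\hat x_L .
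$$

Integration by parts now gives

$$
\hat G_L^{(P)}=\Big(\frac43-\frac43\Big)\int\delta_l\,\hat x_L\,\tau^{00}d^3x=0 .\tag{4.19}
$$

In $\hat H_L^{(P)}$, the term containing $\delta_{ac}$ vanishes by symmetry. After integration by parts, the other term contains the STF part in $L$ of $\epsilon_{abi_l}\partial_a\hat\partial_{bL-1}$. This is zero, since no nonzero STF pseudotensor can be built from a single vector.

The metric of ref. [10] therefore simplifies. Six independent additional sets do exist, by section 4.3, but two of them are invisible at $1/c^3$ order.

### 4.5 Extension to higher-derivative theories

Consider the Lagrangian $R+Rf_1(\Box)R+R_{\mu\nu}f_2(\Box)R^{\mu\nu}$ with real polynomials $f_1,f_2$, plus any terms at least cubic in the curvature. Its linearized equations are (3.2) with

$$
\mathsf a(z)=1+zf_2(z),\qquad \mathsf b(z)=1-2z\big(3f_1(z)+f_2(z)\big).
$$

Assume that neither polynomial has a root in $(-\infty,0]$. Complex and multiple roots are allowed. As in the static problem [20], use the partial fraction identity

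$$
\frac1{z\,\mathsf a(z)}=\frac1z+\sum_{\mathsf a(\mu_j)=0}\operatorname*{Res}_{\mu=\mu_j}\frac1{\mu\,\mathsf a(\mu)\,(z-\mu)}
$$

and its analogue for $\mathsf b$. They express $\Phi^{\mu\nu}$ and $\Psi$ of eq. (3.6) through the solutions of eq. (3.4) with $m^2=\mu$. Section 4.1 then gives, up to gauge,

$$
\begin{aligned}
\frac{c^2}{4G}\gamma^{\alpha\beta}={}&\theta_{(0)}^{\alpha\beta}+\tfrac12\eta^{\alpha\beta}[M^{(0)}]
+\sum_{\mathsf a(\mu_j)=0}\operatorname*{Res}_{\mu=\mu_j}\frac{\theta^{\alpha\beta}+\frac13\eta^{\alpha\beta}[M+K]}{\mu\,\mathsf a(\mu)}\\
&+\frac{\eta^{\alpha\beta}}6\sum_{\mathsf b(\mu_j)=0}\operatorname*{Res}_{\mu=\mu_j}\frac{[Q]}{\mu\,\mathsf b(\mu)} .
\end{aligned}\tag{4.20}
$$

The numerators are evaluated at $m^2=\mu$, and the source is taken to be past-stationary. For complex $m$ with $\operatorname{Re}m>0$, the early constant value of $f$ contributes to $\{f\}$ through $e^{-mr}/r$, and eq. (2.1) is applied to the remainder. All terms are analytic in $\mu$, and the estimates of appendix A are locally uniform in $\mu$. The residues may therefore be taken term by term.

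## 5 Multipole expansions of the losses of energy, linear momentum and angular momentum

We return to $F(X,Y,Z)$ gravity and take a source $\tau^{\mu\nu}(\boldsymbol x)e^{-i\omega t}+\text{c.c.}$ with $\omega>0$. The time-averaged contributions of different frequencies add, and a stationary part contributes nothing. Moments now denote complex amplitudes, and a dot means multiplication by $-ik_0$, where $k_0=\omega/c$. A mode of mass $m<k_0$ has wave number $k=\sqrt{k_0^2-m^2}$.

Let $\xi$ be a Killing vector of the flat metric. The equation $\nabla_\mu T^{\mu\nu}=0$ shows that, to first order in $G$, the source loses the associated quantity at the mean rate

$$
-\frac12\int\overline{T^{\mu\nu}\mathcal L_\xi\gamma_{\mu\nu}}\;d^3x ,\tag{5.1}
$$

where the bar is a time average. This expression is unchanged by periodic gauge transformations.

Write $\mathcal L_\xi=iO$. For energy, linear momentum and angular momentum, $O$ is $\omega$, $-i\partial_i$ and the rotation generator $J_i$, respectively. Each $O$ is Hermitian and commutes with convolution by a radial kernel. Only the imaginary part of the Green's function therefore contributes to eq. (5.1). For $m\ge k_0$ that part vanishes. For $m<k_0$ it is

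$$
\frac{\sin k|\boldsymbol x-\boldsymbol x'|}{|\boldsymbol x-\boldsymbol x'|}=k\int\frac{d\Omega}{4\pi}\,e^{ik\boldsymbol n\cdot(\boldsymbol x-\boldsymbol x')}.
$$

Let $\tilde\tau^{\mu\nu}=\int e^{-ik\boldsymbol n\cdot\boldsymbol x}\tau^{\mu\nu}d^3x$. By eq. (3.5), each propagating mode contributes $4Gk$ times an angular average. For the masses $0$, $m_1$ and $m_2$, the averaged quantities are, respectively,

$$
\tilde\tau^*_{\mu\nu}O\tilde\tau^{\mu\nu}-\tfrac12\tilde\tau^*O\tilde\tau,\qquad \tfrac16\tilde\tau^*O\tilde\tau,\qquad -\big(\tilde\tau^*_{\mu\nu}O\tilde\tau^{\mu\nu}-\tfrac13\tilde\tau^*O\tilde\tau\big).\tag{5.2}
$$

For a conserved source, the first and third expressions are the usual sums over transverse traceless polarizations (see, e.g., ref. [12]).

Take a right-handed triad $(\boldsymbol e_1,\boldsymbol e_2,\boldsymbol n)$. Put $\boldsymbol e_\pm=(\boldsymbol e_1\pm i\boldsymbol e_2)/\sqrt2$ and $\ell^\mu=(k,k_0\boldsymbol n)/m$. The polarizations of helicity $s=\pm2,\pm1,0$ are

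$$
e_\pm^\mu e_\pm^\nu,\qquad \sqrt2\,\ell^{(\mu}e_\pm^{\nu)},\qquad \sqrt{2/3}\,\big(\ell^\mu\ell^\nu-e_+^{(\mu}e_-^{\nu)}\big).
$$

Only the first pair occurs for $m=0$.

The plane-wave expansion and eq. (A.2) show that $\tilde\tau^{\mu\nu}$ is obtained from the series for $\phi^{\mu\nu}$ by the replacements $\partial_i\to ikn_i$ and $\{f\}\to f$. These preserve $\Delta=\lambda^2$, so eq. (4.7) carries over. Its last three terms are annihilated by every polarization, and only $\theta^{\mu\nu}$ needs to be contracted.

Let $e_L^s$ be the STF product of $|s|$ factors $\boldsymbol e_\pm$ and $l-|s|$ factors $\boldsymbol n$. Up to an overall phase, contraction with a conjugate polarization gives

$$
\sum_{l\ge|s|}\frac{(-i)^l}{l!}\,\mathcal U^s_L\,e_L^{s*}.\tag{5.3}
$$

The coefficients follow from eq. (4.8) and the identity $\boldsymbol e_\pm^*\cdot(ik\boldsymbol n\times\boldsymbol u)=\pm k\,\boldsymbol e_\pm^*\cdot\boldsymbol u$:

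$$
\begin{aligned}
\mathcal U^{\pm2}&=k^{l-2}(\mathcal I\pm k\mathcal J),\\
\mathcal U^{\pm1}&=\frac{i\sqrt2\,k^{l-2}}m\Big(ik^2V+k_0\mathcal I\mp ik^3S\pm\tfrac12k_0k\mathcal J\Big)\\
&=\sqrt2\,m\,k^{l-2}\big(\dot M-\dot K-\ddot W+m^2W\mp k\mathcal D\big),\\
\mathcal U^0&=\sqrt{\tfrac23}\,\frac{k^{l-2}}{m^2}\Big(-k^4M+2ik_0k^2V+\big(k_0^2+\tfrac12m^2\big)\mathcal I\Big)\\
&=\frac{k^{l-2}}{\sqrt6}\Big(\ddot M-2\ddot K+m^2(6\dot W+K-2M)\Big).
\end{aligned}\tag{5.4}
$$

The second forms use eq. (4.6) and $k_0^2-k^2=m^2$. There are eight channels, with the following signs $\sigma$:

| Field | Mass | Helicities | Coefficients | $\sigma$ |
|---|---|---|---|---|
| massless tensor | $0$ | $\pm2$ | eq. (5.4) | $+1$ |
| massive scalar | $m_1$ | $0$ | $k^lQ_L/\sqrt6$ | $+1$ |
| massive tensor | $m_2$ | $0,\pm1,\pm2$ | eq. (5.4) | $-1$ |

The angular integrals are evaluated in appendix C. Define

$$
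c_{ls}=\frac{(l+s)!\,(l-s)!}{2^{|s|}(l!)^3(2l+1)!!},\qquad j_i^{ls}=-il\,\epsilon_{iab}\,\mathcal U^{s*}_{aL-1}\mathcal U^s_{bL-1}.
$$

Summing over the channels with $m<k_0$, the mean losses of energy, angular momentum and linear momentum per unit time are

$$
\mathcal P=4G\omega\sum_{\rm channels}\sigma k\sum_{l\ge|s|}c_{ls}\,\mathcal U_L^{s*}\mathcal U_L^s,\tag{5.5}
$$

$$
\mathcal T_i=4G\sum_{\rm channels}\sigma k\sum_{l\ge|s|}c_{ls}\,j_i^{ls},\tag{5.6}
$$

$$
\mathcal R_i=4G\sum_{\rm channels}\sigma k^2\sum_{l\ge|s|}\left(2(l+1)c_{l+1,s}\operatorname{Im}\big(\mathcal U^s_{iL}\mathcal U_L^{s*}\big)+\frac{s\,c_{ls}}{l(l+1)}\,j_i^{ls}\right).\tag{5.7}
$$

The last term is absent for $s=0$. The same formulas hold for the theories of section 4.5 when all roots are simple and positive. One then takes $\sigma=1/(\mu\mathsf a'(\mu))$ for a tensor root and $\sigma=-1/(\mu\mathsf b'(\mu))$ for a scalar root.

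The massless channels reproduce Thorne's formulas [3], including the leading recoil coefficients $2/63$ and $16/45$.

A second check is the leading long-wavelength approximation for $l\ge2$. In it, $W,K,\mathcal H$ are neglected, $Q=M^{(2)}=M^{(0)}$, and $S^{(2)}=S^{(0)}$. Put

$$
\beta_a=\sqrt{1-m_a^2/k_0^2},\qquad x=\frac{m_2^2}{k_0^2},\qquad q_l=\frac{l(l-1)}{3(l+1)(l+2)},
$$

with $\beta_a=0$ below threshold. Equation (5.5) then multiplies the GR mass-type and current-type powers by, respectively,

$$
\begin{aligned}
&1+q_l\beta_1^{2l+1}-\beta_2^{2l-3}\Big(1+\frac{4(l-1)}{l+2}x+q_l(1+2x)^2\Big),\\
&1-\beta_2^{2l-1}\Big(1+\frac{l-1}{l+2}x\Big).
\end{aligned}\tag{5.8}
$$

At $l=2$ the large parenthesis in the first line equals $\frac{19}{18}+\frac{11}9x+\frac29x^2$. This is the Fierz–Pauli quadrupole factor of ref. [12].

The exact formula also settles the sign of the power. For $\omega\le m_2c$, every open channel has $\sigma=+1$, so $\mathcal P\ge0$ for every source.

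For $\omega>m_2c$, the map (5.4) from the massive tensor moments to the helicity coefficients is triangular and invertible. By section 4.3, a source of any radius can then radiate into a single massive tensor channel and no other. Such a source has $\mathcal P<0$. Adding enough static dust over its support enforces the dominant energy condition and leaves $\mathcal P$ unchanged.

Hence **the power is nonnegative for all sources of frequency $\omega$ if and only if $\omega\le m_2c$**, even among sources obeying the dominant energy condition. The negative sign of the ghost flux itself is well known [1,11]. Since the chosen channel may have helicity $\pm2$, the positivity found for transverse traceless modes in the quadrupole approximation [13] does not extend to arbitrary sources.

## 6 Multipole expansion of the precessional angular velocity of the gyroscopic spin

Following refs. [10,21], use the orthonormal tetrad at rest in the coordinates,

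$$
\boldsymbol e_{[0]}=\Big(1+\frac U{c^2}\Big)\partial_0,\qquad \boldsymbol e_{[i]}=-\frac{4U_i}{c^3}\partial_0+\Big(\delta_{ij}-\frac{U_{ij}}{c^2}\Big)\partial_j .\tag{6.1}
$$

In this tetrad, let a torque-free gyroscope have velocity $\boldsymbol v$ and Lorentz factor $\Gamma$, and let $\boldsymbol a$ be the spatial part of its four-acceleration. Its comoving frame is obtained by a pure boost. The spin $\boldsymbol s$ in that frame obeys $d\boldsymbol s/d\tau=\boldsymbol\Omega\times\boldsymbol s$, where $\tau$ here denotes proper time.

Appendix D gives, for any $|\boldsymbol v|<c$ and to first order in $G$,

$$
\Omega_j=\frac\Gamma{c^2}\,\epsilon_{jpq}\left(-\frac{v_pa_q}{1+\Gamma}+2\partial_pU_q-v_d\,\partial_pU_{qd}+\frac\Gamma{1+\Gamma}v_p\,\mathfrak g_q\right),\tag{6.2}
$$

where

$$
\mathfrak g_q=\partial_qU+\frac1{c^2}\Big(4\partial_tU_q-2v_d(\partial_qU_d-\partial_dU_q)-v_d\,\partial_tU_{qd}\Big).
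$$

Inserting eqs. (4.11)–(4.13) gives a convergent multipole expansion of $\boldsymbol\Omega$. The required curls follow from eq. (2.6):

$$
\begin{aligned}
\epsilon_{jpq}\partial_p\theta^{0q}={}&\partial_j[S]-[\lambda^2S]_j-[V]_j^\times,\\
\epsilon_{jpq}\partial_p\theta^{qd}={}&[\mathcal I]^\times_{jd}+\tfrac12\epsilon_{jda}[\mathcal I]_a+\partial_j[\mathcal J]_d+\tfrac12\partial_d[\mathcal J]_j\\
&-\tfrac12\delta_{jd}[\mathcal J]-[\lambda^2\mathcal J]_{jd}.
\end{aligned}\tag{6.3}
$$

In particular, a gyroscope at rest has the Lense–Thirring angular velocity

$$
\begin{aligned}
\Omega_j^{\rm LT}=\frac{2G}c\Big(&\partial_j[S^{(0)}]-[\ddot S^{(0)}]_j-[\dot M^{(0)}]_j^\times\\
&-\partial_j[S^{(2)}]+[\ddot S^{(2)}+m_2^2S^{(2)}]_j+[V^{(2)}]_j^\times\Big).
\end{aligned}\tag{6.4}
$$

As in ref. [10], these rates refer to the chosen tetrad.

For slow motion, eq. (6.2) reduces to the precession law of ref. [10]. Its geodetic part becomes

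$$
\boldsymbol\Omega^{\rm Geo}=\frac G{c^2}\,\boldsymbol v\times\nabla\Big(\tfrac32[M^{(0)}]-\tfrac16[Q]-\tfrac43[M^{(2)}]\Big).\tag{6.5}
$$

This holds at every multipole order. The eight further series in the geodetic formula of ref. [10] contain $\hat G^{(P)}_L$ or $\hat H^{(P)}_L$, and they vanish by section 4.4.

## 7 Summary and discussion

We have derived the linearized metric outside a compact source in $F(X,Y,Z)$ gravity without a slow-motion approximation. One convergent expansion covers the near zone and the wave zone. Its eight sets of moments are explicit source integrals and are determined by the exterior curvature. They are independent apart from the conservation laws of GR. At $1/c^3$ order only four of the six additional sets survive.

The expansion yields the three radiation losses at all multipole orders, a sharp criterion for nonnegative power, and gyroscopic precession at arbitrary velocity. Because it was derived for an arbitrary mass, it also gives the exterior field in polynomial higher-derivative theories.

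The results concern the classical linearized theory, with retarded boundary conditions for every mode and a source conserved in flat spacetime. For self-gravitating systems, terms of order $G^2$ enter at $1/c^4$ order and must be added. In GR the canonical linear solution is the starting point for that nonlinear iteration [4]. Equations (4.11)–(4.13) supply the corresponding starting point here, but we have not carried out the iteration.

## Appendix A. Derivation and convergence of eq. (2.4)

Let $\mathrm i_l$ and $\mathrm k_l$ be the modified spherical Bessel functions, normalized by $\mathrm k_0(y)=e^{-y}/y$. Put

$$
\delta_l(y):=(2l+1)!!\,\frac{\mathrm i_l(y)}{y^l}=\sum_{q\ge0}\frac{(2l+1)!!\;y^{2q}}{2^qq!\,(2l+2q+1)!!}.\tag{A.1}
$$

Expand $\mathrm I_l$ in eq. (2.3) and use

$$
\int_{-1}^1z^{2n}(1-z^2)^Ndz=\frac{2^{N+1}N!\,(2n-1)!!}{(2N+2n+1)!!}.
$$

This gives a form of Sonine's classical integral:

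$$
\int_{-1}^1w_l(z,y)e^{uz}dz=\sum_{j,n\ge0}\frac{(2l+1)!!\;y^{2j}u^{2n}}{2^{j+n}j!\,n!\,(2l+2j+2n+1)!!}=\delta_l\big(\sqrt{y^2+u^2}\big).\tag{A.2}
$$

First take $\rho=e^{px^0}\rho_p(\boldsymbol x)$, with $\lambda=\sqrt{m^2+p^2}$ and $\operatorname{Re}\lambda\ge0$. For $r'<r$ and $d=|\boldsymbol x-\boldsymbol x'|$, the addition theorem reads

$$
\begin{aligned}
\frac{e^{-\lambda d}}d&=\sum_l(2l+1)\lambda\,\mathrm i_l(\lambda r')\,\mathrm k_l(\lambda r)\,\mathrm P_l(\boldsymbol n\cdot\boldsymbol n')\\
&=\sum_l\frac{(-1)^l}{l!}\,\delta_l(\lambda r')\,\hat x'_L\,\partial_L\frac{e^{-\lambda r}}r .
\end{aligned}\tag{A.3}
$$

Together with eqs. (2.2) and (A.2), this proves eq. (2.4) for such sources.

To estimate the terms, write the Legendre coefficient as

$$
\lambda\,\mathrm i_l(\lambda r')\,\mathrm k_l(\lambda r)=\frac12\int_{-1}^1\mathrm P_l(u)\frac{e^{-\lambda d}}d\,du,\qquad d^2=r^2+r'^2-2rr'u .
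$$

Let $r'\le r_0$, and let $r$ range over a compact subset of $(r_0,\infty)$. Then $d$ is bounded away from zero. Integrating by parts $q$ times with the Legendre operator bounds this coefficient by $C_q(1+|\lambda|)^{2q}(1+l)^{-2q}$.

The tensor series also pair $l$ derivatives with moments of rank $l+j$, where $0\le j\le4$. Equation (A.1) gives

$$
\delta_{l+1}(y)=(2l+3)\int_0^1u^{2l+2}\delta_l(uy)\,du .
$$

It follows that

$$
\sup_{r'\le r_0}|r'^{\,l+1}\delta_{l+1}(\lambda r')|\le2r_0\sup_{r'\le r_0}|r'^{\,l}\delta_l(\lambda r')| .
$$

Moreover, $\hat n_L\hat n_L=l!/(2l-1)!!$ does not increase with $l$. Thus, for a multi-index $N$ of length $l+j$, the Euclidean tensor norm satisfies

$$
\frac1{l!}\big|\hat\partial_L\{\rho_N\}\big|\le C_{q,j}\,\frac{(1+|\lambda|)^{2q}}{(1+l)^{2q-1}}\;|e^{px^0}|\int|\rho_p|\,d^3x\tag{A.4}
$$

for every $q$. A fixed number of spacetime derivatives adds only fixed powers of $l$ and $|p|$.

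Now split a past-stationary source into a stationary part, for which $p=0$, and a part vanishing at early times. For $r>r_0$, both sides of eq. (2.4) depend only on the source at earlier times. We may therefore cut off the second part smoothly at late times.

That part is then an inverse Laplace integral along a line $\operatorname{Re}p>|m|$, on which $\rho_p$ decreases faster than any power of $|p|$. The bound (A.4) permits termwise integration and differentiation. This proves eq. (2.4) and the stated convergence. The argument is locally uniform for $m^2\notin(-\infty,0]$.

For uniqueness, use $\hat\partial_L\{f\}=\hat x_L(r^{-1}\partial_r)^l\{f\}$. If a series vanishes, orthogonality on the sphere gives $(r^{-1}\partial_r)^l\{f_L\}=0$ for each $l$. For constant or monochromatic $f_L$, eq. (2.2) forces $f_L=0$.

If instead $f_L$ vanishes at early times, then $\{f_L\}$ vanishes at large $r$ for each fixed time. Integration inward gives $\{f_L\}=0$. Equation (2.1) is then a homogeneous Volterra equation with a bounded kernel, so $f_L=0$.

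## Appendix B. Derivation for eqs. (4.1) and (4.2)

This is the reduction used in refs. [4,6,9,10], with $\Delta$ acting as $\lambda^2$. Replace $\partial_i$ by a vector $q_i$. A homogeneous polynomial in $\boldsymbol q$ is its harmonic part plus harmonic polynomials of lower degree multiplied by powers of $q^2=\lambda^2$.

At fixed $l$, the structures $\mathcal B,\mathcal D,\mathcal C$ have leading degrees $l+1,l,l-1$. The structures $\mathcal E,\mathcal H,\mathcal F,\mathcal G,\mathcal J,\mathcal I$ have leading degrees $l+2,l+1,l,l,l-1,l-2$. Their harmonic parts are precisely the spin-$l$ summands of vector-valued and symmetric-tensor-valued harmonic polynomials.

The change from the componentwise moments (2.4) to eq. (4.1) is therefore triangular and invertible. Its coefficients are polynomial in $\lambda^2$ and rational in $l$. This proves existence and uniqueness, and eq. (A.4) gives convergence of each series.

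For a tensor $t_{i|L}$ that is STF in $L$, the standard decomposition [4,6] is

$$
t_{i|L}=t_{\langle i|L\rangle}+\frac l{l+1}\epsilon_{ai\langle i_l}t^{(0)}_{L-1\rangle a}+\frac{2l-1}{2l+1}\delta_{i\langle i_l}t^{(-)}_{L-1\rangle},\tag{B.1}
$$

where $t^{(0)}_L=t_{a|b\langle L-1}\epsilon_{i_l\rangle ab}$ and $t^{(-)}_{L-1}=t_{a|aL-1}$. The middle term gives $\mathcal D$. The last term at rank $l+1$, together with the factorials in eq. (2.4), gives $\mathcal B$. Applying it at ranks $l+2$ and $l+1$ gives $\mathcal E$.

For $\mathcal H$, put $u_i=\epsilon_{iab}q_a\mathcal H_{bL-1}q_{L-1}$. This polynomial is harmonic of degree $l$, divergence-free and orthogonal to $\boldsymbol q$. With derivatives taken with respect to $\boldsymbol q$, the harmonic part of $q_{(i}u_{j)}$ has divergence

$$
\partial_j\Big(q_{(i}u_{j)}-\frac{q^2}{2l+1}\partial_{(i}u_{j)}\Big)=\frac{(l+2)(2l+3)}{2(2l+1)}\,u_i .
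$$

This must equal the spin-$l$ part of $-\langle\!\langle\hat x_{jL}\tau^{ij}\rangle\!\rangle_{l+1}q_L$. Extracting that part with eq. (B.1) gives the last line of eq. (4.2).

## Appendix C. Derivation for eqs. (5.5)–(5.7)

The tensor $e_L^s$ is an eigenvector of $\boldsymbol n\cdot\boldsymbol J$ with eigenvalue $s$. For $s\ge0$, the raising operator maps it to $-\sqrt2(l-s)e_L^{s+1}$. Hence

$$
|e^{s+1}|^2=\frac{l+s+1}{2(l-s)}\,|e^s|^2 .
$$

Starting from $|e^0|^2=l!/(2l-1)!!$, we obtain $|e^s|^2=(2l+1)(l!)^2c_{ls}$. Negative $s$ follows by conjugation.

Average over all orientations of the triad. By Schur's lemma, the average of $e^s_Le^{s*}_{L'}$ vanishes for different ranks. For equal ranks it is $(l!)^2c_{ls}$ times the STF identity. This gives eq. (5.5). It also gives eq. (5.6), because the map from the source to $\mathcal U^s_L$ commutes with rotations and $j_i^{ls}=\mathcal U^{s\dagger}J_i\,\mathcal U^s$.

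For linear momentum, $O=kn_i$, which couples ranks differing by at most one. For equal ranks, the average of $n_ie^se^{s\dagger}$ is a vector operator and hence a multiple of $J_i$. Contracting with $J_i$ and taking the trace fixes the multiple as $s(l!)^2c_{ls}/(l(l+1))$.

For ranks $l$ and $l+1$, only the spin-$(l+1)$ part of $n_ie_L^s$ contributes, and that part is $e^s_{iL}$. Including the phases and factorials of eq. (5.3) gives eq. (5.7).

## Appendix D. Derivation for eq. (6.2)

In the tetrad (6.1), Fermi–Walker transport of the spin four-vector $\Sigma^\alpha$ reads $d\Sigma_\alpha/d\tau=\Lambda_{\alpha\beta}\Sigma^\beta$, with

$$
\Lambda_{\alpha\beta}=\frac{u_\alpha a_\beta-a_\alpha u_\beta}{c^2}+\frac12(\partial_\alpha\gamma_{\beta\rho}-\partial_\beta\gamma_{\alpha\rho})u^\rho+\frac{d\varpi_{\alpha\beta}}{d\tau}.
$$

Here $\varpi_{0i}=-\varpi_{i0}=\gamma_{0i}/2$ and $\varpi_{ij}=0$ form the antisymmetric part of the coframe perturbation. The four-velocity obeys the same equation, as in the Bargmann–Michel–Telegdi equation with $g=2$ [22].

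Write $\Lambda_{i0}=E_i$ and $\Lambda_{ij}=-\epsilon_{ijk}B_k$, and put $\boldsymbol w=\Gamma\boldsymbol v/c$. The comoving spin is $\boldsymbol s=\boldsymbol\Sigma-\boldsymbol w\Sigma^0/(1+\Gamma)$, with $\Sigma^0=\boldsymbol w\cdot\boldsymbol s$. Differentiating gives

$$
\boldsymbol\Omega=\boldsymbol B+\frac{\boldsymbol w\times\boldsymbol E}{1+\Gamma}.\tag{D.1}
$$

In terms of the potentials,

$$
\begin{aligned}
E_q&=\frac{\Gamma a_q-w_qa^0}c+\frac\Gamma c\,\mathfrak g_q,\\
B_j&=\frac\Gamma{c^2}\epsilon_{jpq}\big(-v_pa_q+2\partial_pU_q-v_d\,\partial_pU_{qd}\big).
\end{aligned}
$$

Substitution in eq. (D.1) yields eq. (6.2).

## References

[1] K. S. Stelle, *Classical gravity with higher derivatives*, Gen. Rel. Grav. **9** (1978) 353.

[2] P. Teyssandier, Class. Quant. Grav. **6** (1989) 219.

[3] K. S. Thorne, *Multipole expansions of gravitational radiation*, Rev. Mod. Phys. **52** (1980) 299.

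[4] L. Blanchet and T. Damour, Phil. Trans. R. Soc. A **320** (1986) 379.

[5] L. Blanchet and T. Damour, Ann. Inst. Henri Poincaré A **50** (1989) 377.

[6] T. Damour and B. R. Iyer, *Multipole analysis for electromagnetism and linearized gravity with irreducible Cartesian tensors*, Phys. Rev. D **43** (1991) 3259.

[7] B. Wu and C.-G. Huang, *Multipole analysis for linearized $f(R)$ gravity with irreducible Cartesian tensors*, Phys. Rev. D **96** (2017) 104052; see also arXiv:1801.06931.

[8] B. Wu and C.-G. Huang, *The gravitational field outside a spatially compact stationary source in a generic fourth-order theory of gravity*, arXiv:2208.09362.

[9] B. Wu, *Multipole analysis on stationary massive vector and symmetric tensor fields with irreducible Cartesian tensors*, arXiv:2211.07346.

[10] B. Wu and E.-W. Liang, *Multipole expansion of the gravitational field in a general class of fourth-order theories of gravity and the application in gyroscopic precession*, arXiv:2311.07246.

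[11] P. Bueno, P. A. Cano, V. S. Min and M. R. Visser, *Aspects of general higher-order gravities*, arXiv:1610.08519.

[12] T. K. Poddar, S. Mohanty and S. Jana, *Gravitational radiation from binary systems in massive graviton theories*, arXiv:2105.13335.

[13] M. F. S. Alves, R. R. Cuzinatto, C. A. M. de Melo, L. G. Medeiros and P. J. Pompeia, *Gravitational waves emission in quadratic gravity: longitudinal modes, angular momentum emission, and positivity of the radiated power*, arXiv:2411.10098.

[14] *Gravitational radiation from compact binaries in ghostful and ghost-free fourth-order gravity*, arXiv:2510.17789.

[15] J. Zhu and H. Li, *Parameterized post-Newtonian analysis of quadratic gravity and solar system constraints*, arXiv:2601.05750.

[16] A. Tedesco, *Post-Newtonian N-body dynamics in extended theories of gravity*, arXiv:2607.10889.

[17] G. Antoniou, L. Gualtieri and P. Pani, *Nonperturbative suppression of beyond-General-Relativity effects in quadratic gravity*, arXiv:2604.01631.

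[18] D. E. Krause, H. T. Kloor and E. Fischbach, Phys. Rev. D **49** (1994) 6892.

[19] L. Blanchet, *On the multipole expansion of the gravitational field*, Class. Quant. Grav. **15** (1998) 1971.

[20] B. L. Giacchini and T. de Paula Netto, *Weak-field limit and regular solutions in polynomial higher-derivative gravities*, Eur. Phys. J. C **79** (2019) 217.

[21] C. W. Misner, K. S. Thorne and J. A. Wheeler, *Gravitation*, Freeman, San Francisco (1973).

[22] V. Bargmann, L. Michel and V. L. Telegdi, Phys. Rev. Lett. **2** (1959) 435.
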